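\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ms}{\operatorname{SS}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Iterated Vanishing Cycles of Arbitrary Pairs of Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

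\begin{abstract}
Let $A$ be a bounded constructible complex and let $f,g$ be complex analytic functions. Massey expressed the stalk cohomology of $\phi_g[-1]\phi_f[-1]A$ through the vanishing cycles of a generic member of the pencil $f+tg$, assuming that the relative polar set meets $V(f)$ in an isolated point. We compare the two complexes with no hypothesis on $f$ and $g$. We give a formula for all Morse modules, determine exactly where the complexes are isomorphic, and lift Massey's decomposition to the derived category under weaker assumptions. A L\^e--Iomdin isomorphism for critical loci of any dimension follows.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given two functions $f$ and $g$, one may take vanishing cycles along $f$ and then along $g$, or take them once along $f+tg$. When $g$ is a generic linear form, the difference between the two results is measured by the relative polar curve. Massey \cite{vanvan} extended this to pairs whose polar set is still a curve meeting $V(f)$ properly. For such pairs, the map $(g,f)$ has a well-behaved discriminant \cite{enrichpolar}. A general pair has neither a polar curve nor such a discriminant. The purpose of this paper is to treat the general pair.

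\medskip

We first fix notation. Let $\U$ be an open neighborhood of $\0$ in $\C^n$, let $f,g:(\U,\0)\to(\C,0)$ be analytic, and put $Y=V(f,g)$. Let $R$ be a regular Noetherian ring of finite Krull dimension, and let $A$ be a bounded constructible complex of $R$-modules on $\U$. Complexes on closed subspaces are always extended by zero, so this covers singular spaces. We shrink $\U$ freely; in particular, locally finite families will be finite. Write $\Phi_h=\phi_h[-1]$ and $\Psi_h=\psi_h[-1]$.

For an irreducible analytic set or a stratum $T$, let $\Lambda_T\subseteq T^*\U$ be its closed conormal variety. Let $m^k_T(A)=\hyp^{k-\dim T}(\mathbb N_T,\mathbb L_T;A)$ be the {\it Morse module}, formed from the normal slice and complex link at a general point of $T$. The letter $S$ runs over the {\it visible} strata of $A$, those with $m^*_S(A)\ne0$, so that the microsupport is $\ms(A)=\bigcup_S\Lambda_S$. For non-negative integers $\delta(S)$, we abbreviate
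$$M^k(\delta):=\bigoplus_S m^k_S(A)\otimes R^{\delta(S)}.$$

\begin{thm}[{\cite[Theorem 5.3]{micromorse}}]\label{thm:iso}
If $(x,d_xh)$ is isolated in $\ms(A)\cap\im dh$, then $H^k(\Phi_{h-h(x)}A)_x\cong M^k(\delta)$, where $\delta(S)=(\Lambda_S\cdot\im dh)_{(x,d_xh)}$.
\end{thm}

The complexes that we wish to compare are
$$Q:=\Phi_g\Phi_fA\qquad\text{and}\qquad P_t:=\Phi_{f+tg}A.$$
``Small $t$'' means $0<|t|\ll1$. For $f_{|S}$ non-constant, the relative polar set of $S$ is the projection to $\U$ of $\overline{T^*_{f_{|S}}\U}\cap\im dg$, where $T^*_{f_{|S}}\U$ is the relative conormal space. Let $|\Gamma|$ be the union of these sets. When they are curves, the intersection product makes them cycles, and we put
$$\hat\delta(S):=\sum_C\max\big\{(C\cdot V(f))_\0-(C\cdot V(g))_\0,\ 0\big\}.$$
Here $C$ runs over the components, with multiplicity, of the polar curve of $S$ which are not contained in $V(g)$.

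\begin{thm}[Massey \cite{vanvan}]\label{thm:massey}
If $\dim_\0V(f)\cap|\Gamma|\le0$, then $H^k(Q)_\0\cong H^k(P_t)_\0\oplus M^k(\hat\delta)$ for generic $t$.
\end{thm}

The hypothesis is restrictive. For the constant sheaf on $\C^n$ with $n\geq3$ and $f\neq0$, it fails whenever $g$ is a square.

In Section~\ref{sec:polar}, we replace the branches of the polar curve by {\it polar divisors}, which are defined for every pair. The zeros and poles of explicit functions on these divisors give effective cycles $\Delta^\pm_S=\sum_T\delta^\pm_T(S)[\Lambda_T]$. They also give analytic sets
$$\Sigma'\subseteq\Sigma\subseteq V(f)\cap|\Gamma|,$$
where $\Sigma$ is the union of the $T$ with $\delta^+_T\ne0$, and $\Sigma'$ is nowhere dense in $V(f)\cap|\Gamma|$. Our main result, Theorem~\ref{thm:main}, contains the next two statements.

\medskip

\noindent{\bf Theorem: arbitrary pairs.} {\it For every $T$, every $k$, and small $t$,
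$$m^k_T(Q)\oplus M^k(\delta^-_T)\ \cong\ m^k_T(P_t)\oplus M^k(\delta^+_T).$$
The germs of $Q$ and $P_t$ at $p\in Y$ are isomorphic if and only if $p\notin\Sigma$. At every $p\in Y-\Sigma'$, the germ of $P_t$ is a direct summand of that of $Q$ in the derived category.}

\medskip

\noindent{\bf Theorem: isolated case.} {\it If $\dim_\0\Sigma\le0$, then for small $t$ there is an exact sequence
$$\cdots\to M^k(\delta^+_\0)\to H^k(Q)_\0\to H^k(P_t)_\0\to M^{k+1}(\delta^+_\0)\to\cdots.$$
If $\dim_\0\,\supp Q\cap|\Gamma|\le0$, then $Q\cong P_t\oplus C$ as germs at $\0$, where $C$ is supported at $\0$ and $H^k(C)_\0\cong M^k(\delta^+_\0)$.}

\medskip

Under Massey's hypothesis, $\delta_\0^+=\hat\delta$. Thus, in Theorem~\ref{thm:massey}, the hypersurface $V(f)$ may be replaced by the support of $Q$, and the isomorphism holds for the complexes themselves.

One might hope for a formula for the stalks with no hypothesis at all. No formula of Massey's kind can do this: Remark~\ref{rem:nogo} gives two perverse sheaves with the same Morse modules and the same germ of $P_t$, but different $H^*(Q)_\0$. For arbitrary pairs, we prove that the stalk cohomologies agree in a range of degrees, and that this range is optimal. If $P_t$ is replaced by its limit as $t\to0$, we obtain a necessary and sufficient condition for a decomposition with punctual complement (Theorem~\ref{thm:limit}).

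\medskip

The space which carries the polar divisors is the logarithmic conormal space of Kashiwara--Kawai and Ginsburg \cite{ginsburg}. Its slopes were studied by Sabbah \cite{sabbah} and by Brian\c con, Maisonobe, and Merle \cite{bmm}; see also \cite{maisonobe}. Commutation theorems for iterated nearby or vanishing cycles are known for morphisms without slopes, or under Thom-type conditions \cite{sanspente,koch,nadler}. Here, slopes are allowed, and we compute their effect. For generic linear $g$, the limit of the critical points of $f+tg$ is described in \cite{mrw}. For large $N$, Saito \cite{saito} and Guibert, Loeser, and Merle \cite{glm} compared $f+g^N$ with iterated vanishing cycles at the level of spectra and Grothendieck groups. Corollary~\ref{cor:iomdin} gives an isomorphism of complexes.

\section{The Polar Divisors}\label{sec:polar}

Let $W_S\subseteq T^*\U\times\C^2$ be the closure of the set of points
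$$(x,\xi,a,b)=\big(x,\ \eta+\sigma\,d_xf+\lambda\,d_xg,\ \sigma f(x),\ \lambda g(x)\big),\qquad (x,\eta)\in\Lambda_S,\quad\sigma,\lambda\in\C.$$
If $fg\not\equiv0$ on $S$, this is the closure of $\{fg\ne0,\ (x,\,fg\,\xi-ag\,df-bf\,dg)\in\Lambda_S\}$. It is therefore irreducible and analytic, of dimension $n+2$. Since the Liouville form vanishes on $\Lambda_S$, on $W_S$ we have
\begin{equation}\label{eq:liouville}
\xi\,dx=a\,\frac{df}f+b\,\frac{dg}g .
\end{equation}
If $f\equiv0$ on $S$, then $\Lambda_S+\C\,df=\Lambda_S$ and $a\equiv0$; the same description applies, with $f$ and $a$ omitted. We treat $g\equiv0$ in the same way.

Let $\widetilde W_S$ be the normalization, and let $\pi$ denote any projection to $\U$. Scaling $(\xi,a,b)$ gives a $\C^*$-action, which lifts to normalizations. Every orbit has a limit, its {\it vertex}, in $\{\xi=a=b=0\}$, and this locus is finite over $\U$. Hence $\pi$ takes invariant closed analytic sets to closed analytic sets. Put
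$$\mathcal N:=\bigcup_SW_S\cap\{a=b=0\}\subseteq T^*\U.$$
Note that $\ms(A)\subseteq\mathcal N$.

\begin{defn}
A {\bf polar point} is a point of $\widetilde W_S$ over $Y$ at which $(a,b)\ne0$. If $fg\not\equiv0$ on $S$, a {\bf polar divisor} of $S$ is a prime divisor $E\subseteq\widetilde W_S$ on which $f$ and $g$ both vanish. We set
$$\alpha_E=\ord_Ef,\qquad\beta_E=\ord_Eg,\qquad\rho_E=\big(f^{\beta_E}/g^{\alpha_E}\big)_{|E},$$
and regard $\rho_E$ as a meromorphic function on the normalization $\widetilde E$. We call $E$, and the polar points on it, {\bf steep} if $\alpha_E>\beta_E$ and {\bf level} if $\alpha_E=\beta_E$.
\end{defn}

Part (a) of the next lemma and the linear relation in (b) are known; see \cite{bmm} and the introduction of \cite{maisonobe}. We include the short proofs.

\begin{lem}\label{lem:polar}
\begin{enumerate}
\item[(a)] $\mathcal N$ is a conic isotropic analytic set.
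\item[(b)] If $q\in\widetilde W_S$ and $f(q)=0\ne g(q)$, then $a(q)=0$. Every polar point $q$ lies on a polar divisor $E$; at $q$, we have $\alpha_Ea+\beta_Eb=0$, and $a$, $b$, and $f^{\beta_E}/g^{\alpha_E}$ are units.
\item[(c)] On a polar divisor $E$, $b\not\equiv0$. Each component $D$ of $\dv\rho_E$ lies in $\{b=0\}$, and $\dim\pi(D)<\dim\pi(E)$.
\item[(d)] $\pi(E)\subseteq V(f)\cap|\Gamma|$.
\item[(e)] If $\rho_E$ is holomorphic over a neighborhood of $p$, then it takes finitely many values over $p$, and its values over points tending to $p$ tend to this finite set. The same holds for $1/\rho_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D$ be a prime divisor in a normal modification of $W_S$. At a general point of $D$, write $D=V(z)$, $f=z^\alpha u$, and $g=z^\beta v$, with $u,v$ units. The left side of \eqref{eq:liouville} is holomorphic, so
\begin{equation}\label{eq:residue}
(\alpha a+\beta b)_{|D}=0,\qquad(\xi\,dx)_{|D}=\Big(a\frac{du}u+b\frac{dv}v\Big)_{|D}.
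\end{equation}

(a) If $a\equiv b\equiv0$, then $W_S=\Lambda_S$. Otherwise, the exceptional divisor of the normalized blow-up of $(a,b)$ maps onto $W_S\cap\{a=b=0\}$, and $\xi\,dx$ vanishes on it by \eqref{eq:residue}.

(b) The first assertion follows from \eqref{eq:residue}. So does the absence of polar points when $f$ or $g$ vanishes identically on $S$. At a polar point $q$, the vectors $(\ord_Df,\ord_Dg)$, for the components $D$ of $V(fg)$ through $q$, are all annihilated by $(a(q),b(q))$. Hence they are proportional. As $f(q)=g(q)=0$, all of their entries are positive. Thus $a(q)b(q)\ne0$, and $f^{\beta_E}/g^{\alpha_E}$ has trivial divisor near $q$. By normality, it is a unit.

(c) On $E$, we have $a=-\beta_Eb/\alpha_E$. Since $\dim E=n+1$, part (a) gives $b\not\equiv0$. Now \eqref{eq:residue} reads
$$\xi\,dx=-\frac b{\alpha_E}\,\frac{d\rho_E}{\rho_E}\qquad\text{on }\widetilde E,$$
so $b$ vanishes on $D$. Suppose that $\pi(D)=\pi(E)$. Through a general point of $D$, there would then be a curve transverse to $D$ and contained in a fiber of $\pi$. On this curve, $\xi\,dx=0$ and $b\not\equiv0$, so $\rho_E$ would be constant, a contradiction.

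(d) Off $V(fg)$, the covector $dg-(g/b)\xi$ lies in $\Lambda_S+\C\,df\subseteq\overline{T^*_{f_{|S}}\U}$. It tends to $dg$ at points of $E$ where $b\ne0$.

(e) The function is invariant under scaling, so it has the same value at a point and at its vertex. The set of vertices is finite over $\U$.
\end{proof}

\begin{defn}\label{def:cycles}
For a steep or level $E$, put $\kappa_E:=b^{\alpha_E-\beta_E}\rho_E$. Let $\dv_0\kappa_E$ and $\dv_\infty\kappa_E$ be its divisors of zeros and poles on $\widetilde E$, pushed forward to $T^*\U$. Summing over the polar divisors of $S$, define
$$\Delta^>_S=\sum_{E\text{ steep}}\dv_0\kappa_E,\qquad\Delta^=_S=\sum_{E\text{ level}}\dv_0\kappa_E,\qquad\Delta^-_S=\sum_{E\text{ steep}}\dv_\infty\kappa_E,$$
and $\Delta^+_S=\Delta^>_S+\Delta^=_S$. These are $n$-dimensional cycles in $\mathcal N$, so they are sums of conormal varieties. Let $\delta^*_T(S)$ be the coefficient of $[\Lambda_T]$ in $\Delta^*_S$. Finally, put
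$$Z^>=\bigcup_S\pi|\Delta^>_S|,\qquad Z^==\bigcup_S\pi|\Delta^=_S|,\qquad Z'=\bigcup_{E\text{ steep}}\pi|\dv\rho_E|,$$
$$\Sigma=Z^>\cup Z^=,\qquad\Sigma'=Z'\cup Z^=.$$
\end{defn}

Since $b$ vanishes at every vertex, Lemma~\ref{lem:polar}(c) shows that $Z^>$ is the union of the $\pi(E)$ with $E$ steep. It also shows that $Z'$ is nowhere dense in $Z^>$. With (d), it shows that $\Sigma'$ is nowhere dense in $V(f)\cap|\Gamma|$. Note that $\pi|\Delta^-_S|\subseteq Z'$.

Near a polar point, the ratio $\lambda/\sigma$ is the meromorphic function
$$t=\frac{bf}{ag}.$$
By Lemma~\ref{lem:polar}(b), it is holomorphic and zero at steep points, and is a unit with value $-f/g$ at level points. It tends to $\infty$ at all other polar points.

\begin{lem}\label{lem:count}
Suppose that $Z^>\subseteq\{\0\}$. Then the set $\Pi_S$ of steep polar points of $\widetilde W_S$ with $\xi=0$ and $b=1$ is finite. For small $t_0$, there are finitely many points near $\Pi_S$ with $(\xi,b,t)=(0,1,t_0)$, and their projections $x$ satisfy
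$$\sum_x\big(\Lambda_S\cdot\im d(f+t_0g)\big)_x=\delta^>_\0(S).$$
If $\dim_\0V(f)\cap|\Gamma|\le0$, then $\0\notin\Sigma'$ and $\delta^+_\0=\hat\delta$.
\end{lem}

\begin{proof}
For steep $E$, the map $(\xi,b):E\to\C^{n+1}$ is finite, say of degree $d_E$, and $\rho_E$ is constant. Thus $\Pi_S$ is finite and $\delta^>_\0(S)=\sum(\alpha_E-\beta_E)d_E$. Near $\Pi_S$, we have $\dv t=\sum(\alpha_E-\beta_E)E$. So $(\xi,b,t)$ is finite there, of total degree $\delta^>_\0(S)$.

Where $t\ne0$, we have $fg\neq0$. There, $W_S$ is parametrized by $b$, $t$, and $(x,\eta')\in\Lambda_S$, with $\xi=\sigma\big(d(f+tg)-\eta'\big)$ and $\sigma=b/(tg)$. Hence the local degrees over $(0,1,t_0)$ are the stated intersection numbers.

Under the last hypothesis, every polar divisor lies over $\0$. Therefore $\Sigma'$ is empty and $\Delta^=_S=0$. Near $\0$ and off $V(f)$, we have $df\notin\Lambda_S$, so $(\eta,\sigma)\mapsto\eta+\sigma\,df$ is finite and bimeromorphic onto $\overline{T^*_{f_{|S}}\U}$. It follows that, off $V(fg)$, the cycle $W_S\cdot\{\xi=0,\ b=1\}$ pushes forward to the polar curve of $S$. On a branch of this cycle, \eqref{eq:liouville} gives $a\to-\ord g/\ord f$. So the branch ends in $\Pi_S$ exactly when $\ord f>\ord g$, and then $\ord t=\ord f-\ord g$. The total degree above is thus $\hat\delta(S)$.
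\end{proof}

We now compute Morse modules. Say that a complex $K$ {\it has cycles} $c_S$ if, for all $T$ and $k$, we have $m^k_T(K)\cong M^k(\delta)$, where $\delta(S)$ is the coefficient of $[\Lambda_T]$ in $c_S$.

For a conormal variety $\Lambda$, let $\Phi_h[\Lambda]$ be the part over $V(h)$ of the limit cycle $\lim_{e\to0}[\Lambda+dh/e]$. For a conormal variety $\Lambda\subseteq T^*(\U\times\C)$, with coordinates $(x,\xi;t,\theta)$, let $\Psi_t[\Lambda]$ be the divisor of $t$ on the closed image of $\Lambda$ in $T^*\U\times\C$; it is zero if $t$ is constant on $\Lambda$.

\begin{thm}[{\cite[Section 3]{singenrich}}]\label{thm:gecc}
If $K$ has cycles $c_S$, then $\Phi_hK$ has cycles $\Phi_hc_S$. If $K$ lives on $\U\times\C$, then $\Psi_tK$ has cycles $\Psi_tc_S$.
\end{thm}

In \cite{singenrich}, the first statement is phrased using the exceptional divisor of the blow-up along $\im dh$. Our limit is the deformation to the corresponding normal cone.

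We need one observation on these limits. If $(x_i,\eta_i)\in\Lambda$, $x_i\to x\in V(h)$, and $\eta_i+\sigma_i\,dh$ is bounded, then $\sigma_ih(x_i)\to0$; this is because the pair $(h,0)$ has no polar points. Consequently:

\begin{enumerate}
\item[$(*)$] Adding $\sigma h$ as a coordinate changes the total space of such a limit only by a finite bimeromorphic map near the limit points over $V(h)$. When $\sigma=1/e$, it removes all other limit points.
\end{enumerate}

Viewing $f+tg$ as a function on $\U\times\C$, put
$$\cP:=\Phi_{f+tg}(A\boxtimes R_\C[1]),\qquad L:=\Psi_t\cP.$$
For small $t$, the slice $\U\times\{t\}$ is transverse to a Whitney stratification adapted to $A\boxtimes R_\C$ and $V(f+tg)$. Hence $\cP_{|t}[-1]\cong P_t$, and $L$ is the limit of the $P_t$.

\begin{prop}\label{prop:cycles}
There are effective cycles $F_S$ in $\mathcal N$ with the following properties.
\begin{enumerate}
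\item[(a)] $Q$ has cycles $F_S+\Delta^+_S-\Delta^-_S$.
\item[(b)] Over $t\ne0$, $\cP$ has cycles $F_S\times\{\theta=0\}+\sum_{E\text{ level}}\beta_ED_E$, where $D_E$ is the closed image cycle of $E$ under $(x,\xi;\,t=-f/g,\,\theta=b/t)$. The support of $D_E$ is conormal to an irreducible set $\cT_E\subseteq\pi(E)\times\C$. This set is not of the form $T\times\C$, and $\cT_E\cap\{t=0\}\subseteq Z^=$.
\item[(c)] $L$ has cycles $F_S+\Delta^=_S$.
\item[(d)] For fixed $T$ and small $t$, $m^k_T(P_t)\cong M^k(\delta)$, where $\delta(S)$ is the coefficient of $[\Lambda_T]$ in $F_S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal X$ be the normalized closure, in $T^*\U\times\C^4$, of the set of points
$$(x,\xi,a,b,t,e)=\Big(x,\ \eta+\frac{df}{te}+\frac{dg}e,\ \frac f{te},\ \frac ge,\ t,\ e\Big),\qquad(x,\eta)\in\Lambda_S,\quad te\ne0.$$
It has dimension $n+2$ and maps to $W_S$. We use the reciprocity law for the tame symbol (compare \cite[Theorem 2.4]{fulton} and \cite{kresch}):
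\begin{equation}\label{eq:recip}
\sum_D\dv\Big(\big(t^{\ord_De}/e^{\ord_Dt}\big)_{|D}\Big)=0,
\end{equation}
where $D$ runs over the components of $V(te)$. To check it, pass to a resolution on which $V(te)$ has simple normal crossings. There, the two contributions along each $D\cap D'$ cancel. On pushing forward, principal divisors on exceptional components give zero.

All terms of \eqref{eq:recip} lie in $\{t=e=0\}$, and we push them forward to $W_S$. There are three kinds of $D$.

\smallskip

(i) {\it $e\not\equiv0$ on $D$.} Over $e\ne0$, use the coordinates $te$, $\xi-dg/e$, and $e$. Then $\mathcal X$ is the product of $\C^*$ with the deformation defining $\Phi_f[\Lambda_S]$, with $a$ added as in $(*)$. So these $D$, weighted by $\ord_Dt$, sweep out the family $\Phi_f[\Lambda_S]+dg/e$, with $b=g/e$ added. By $(*)$ again, they contribute $-\Phi_g\Phi_f[\Lambda_S]$.

\smallskip

(ii) {\it $e\equiv a\equiv b\equiv0$ on $D$.} The image of $D$ lies in $\mathcal N\times\C_t$ and has dimension $n+1$, so it equals some $\Lambda_T\times\C_t$. These $D$, weighted by $\ord_De$, push forward to a cycle $F_S\times\C_t$. They contribute $F_S$.

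\smallskip

(iii) {\it $e\equiv0$ and $(a,b)\not\equiv0$ on $D$.} Since $f=tea$ and $g=eb$, a general point of $D$ maps to a polar point. This point is steep or level, because $t$ is finite. Near such a point, $t$ and $e=g/b$ are holomorphic on $\widetilde W_S$, so $\mathcal X\cong\widetilde W_S$ there. Hence these $D$ correspond bijectively to the steep and level $E$, with $\ord_Dt=\alpha_E-\beta_E$ and $\ord_De=\beta_E$. The function in \eqref{eq:recip} is $(b/a)^{\beta_E}\kappa_E$, a constant multiple of $\kappa_E$.

If $E$ is steep, $D$ is finite and bimeromorphic over $E$, and contributes $\dv_0\kappa_E-\dv_\infty\kappa_E$. If $E$ is level, $D$ is finite and bimeromorphic over the part $t\ne\infty$ of the closed graph of $t_{|E}$, and contributes $\dv_0\kappa_E$.

\smallskip

Thus $\Phi_g\Phi_f[\Lambda_S]=F_S+\Delta^+_S-\Delta^-_S$, and (a) follows from Theorem~\ref{thm:gecc}.

Over $t\ne0$, put $\theta=b/t$. Then $\mathcal X$ is the deformation defining $\Phi_{f+tg}[\Lambda_{S\times\C}]$, with parameter $te$ and added coordinate $a+b$. Its special fiber consists of the divisors (ii) and the level divisors (iii). This gives the cycles in (b). The set $\cT_E$ is not a product, because $\theta\not\equiv0$ on $D_E$. By conicity, $\cT_E$ is the projection of the corresponding $D$, so $\cT_E\cap\{t=0\}=\pi|\dv_0\kappa_E|$.

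For (c), apply Theorem~\ref{thm:gecc} to (b). By $(*)$ with $h=t$, we may keep the coordinate $b=t\theta$ when computing $\Psi_t$. Hence $\Psi_t(\beta_ED_E)=\dv_0\kappa_E$, as in (iii).

Finally, transverse slicing, with the shift $[-1]$, preserves Morse modules. A fixed $T$ is not a component of the slice of $\cT_E$ for any small $t$, since otherwise $\cT_E=T\times\C$. This proves (d).
\end{proof}

\section{The Limit of the Pencil}\label{sec:limit}

In this section, we compare $Q$ with $L$ as complexes. We identify a complex covector with its real part.

Let $p\in Y$ and $r=|x-p|^2$. Call a closed ball $B$ about $p$ {\it small} if $\partial r\notin\mathcal N$ on $B-\{p\}$. By Lemma~\ref{lem:polar}(a) and the microlocal Bertini--Sard theorem \cite[8.3.12]{ks}, every ball of sufficiently small radius is small. Write $A_B=A\otimes R_B$.

We shall repeatedly {\it test on balls}. If a functor $\mathcal F$ commutes with restriction to open subsets of $\U$, then
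\begin{equation}\label{eq:test}
H^k(\mathcal F(A))_p=\varinjlim_B\hyp^k\big(\U;\mathcal F(A_B)\big).
\end{equation}
Indeed, $\mathcal F(A_B)$ is supported in $B$ and agrees with $\mathcal F(A)$ on the interior of $B$. So this direct system interleaves with the one that defines the stalk.

The next lemma controls critical points on the boundary sphere. It is our substitute for a discriminant.

\begin{lem}\label{lem:seq}
Let $B$ be small. Suppose that $\sigma_i\,df+\lambda_i\,dg\in\ms(A_B)$ at points $x_i\in B$, and that $(a_i,b_i):=(\sigma_if(x_i),\lambda_ig(x_i))\ne0$. After passing to a subsequence and rescaling $(\sigma_i,\lambda_i)$, there are points $q_i\to q$ of some $\widetilde W_S$, with coordinates $(x_i,\xi_i,a_i,b_i)$, such that $(a,b)(q)\ne0$. Moreover, $\xi_i=0$ when $x_i\notin\partial B$.
\end{lem}

\begin{proof}
By \cite[5.4.14]{ks}, there are $S$ and $(x_i,\eta_i)\in\Lambda_S$ such that $\xi_i=\eta_i+\sigma_i\,df+\lambda_i\,dg$ is a real multiple of $\partial r$, and is zero if $x_i\notin\partial B$. Rescale so that $|(\xi_i,a_i,b_i)|=1$, lift to $\widetilde W_S$, and pass to a limit. If $(a,b)(q)=0$, then a non-zero multiple of $\partial r$ lies in $\mathcal N$ at a point of $\partial B$. This is excluded.
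\end{proof}

Put $w_t=g+f/t$. Let $\widetilde A$ be the direct image of $A\boxtimes R_{\R_{>0}}$ under the embedding
$$(x,t)\mapsto(x,w_t(x),t)\in\U\times\C_w\times\R_{>0}.$$
Let $\psi$ denote the direct image from $t>0$ to $t\geq0$, followed by restriction to $t=0$. For a closed sector $\Theta\subset\C$ with vertex $0$ and angle in $(0,2\pi)$, put $\Phi_\Theta=(R\Gamma_{\{w\in\Theta\}}\,\cdot\,)_{|w=0}$. Base change gives morphisms, natural in $A$ and $\Theta$:
\begin{equation}\label{eq:zigzag}
Q_\Theta:=\Phi_\Theta\psi\widetilde A\ \longleftarrow\ I_\Theta:=\big(\psi R\Gamma_{\{w\in\Theta\}}\widetilde A\big)_{|w=0}\ \longrightarrow\ L_\Theta:=\psi\Phi_\Theta\widetilde A.
\end{equation}

\begin{lem}\label{lem:ends}
We have $Q_\Theta\cong Q$ and $L_\Theta\cong L$. Inclusions of sectors induce isomorphisms on $Q_\Theta$ and on $L_\Theta$.
\end{lem}

\begin{proof}
On complex constructible complexes, the Milnor fibration identifies $\Phi_\Theta$ with $\Phi_w$, compatibly with inclusions of sectors. By the transversality noted before Proposition~\ref{prop:cycles}, $\Phi_\Theta\widetilde A$ is the restriction of $\cP[-1]$ for small $t>0$. Nearby cycles may be computed along a ray, so $L_\Theta\cong L$.

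In the coordinate $u=w-g(x)$, the complex $\nu=\psi\widetilde A$ is the Verdier specialization of $A$ along $f$. It is complex constructible, it is locally constant in $u$ for $u\neq0$, and $\Phi_u\nu\cong\Phi_fA$; see \cite{verdier} and \cite[\S\S4.2, 8.6]{ks}. We must show that $\Phi_{u+g}\nu\cong\Phi_g\Phi_u\nu$. The argument is of Sebastiani--Thom type.

The left side vanishes where $u\ne0$. On $u=g=0$, consider the natural morphism
$$R\Gamma_{\{\re u\ge0,\ \re g\ge0\}}\nu\longrightarrow R\Gamma_{\{\re(u+g)\ge0\}}\nu.$$
For a conic complex, restriction to $u=0$ equals direct image to $\U$, and so commutes with $R\Gamma_{\{\re g\ge0\}}$. Thus the source is $\Phi_g\Phi_u\nu$.

We test this morphism on balls, and push forward by $(g,u)$. As $\nu$ is constructible for a product stratification, the Milnor fibration of $g$ shows that the direct image is constructible, near the origin of $\C^2$, for the coordinate stratification. Extend it conically to $\C^2$, and push it forward by real parts. The result is a complex on $\R^2$ which is locally constant on each open quadrant. It remains to see that its cohomology on $\{y_1<0\}\cup\{y_2<0\}$ restricts isomorphically to $\{y_1+y_2<0\}$. This holds because the two boundary rays move only through open quadrants.
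\end{proof}

\begin{thm}\label{thm:limit}
Let $f$, $g$, and $A$ be arbitrary.
\begin{enumerate}
\item[(a)] $Q\cong L$ on $\U-Z^>$.
\item[(b)] Near every $p\notin Z'$, $Q\cong L\oplus C$, where $\supp C=Z^>$.
\item[(c)] There is an isomorphism $Q\cong L\oplus C$ near $\0$ with $\supp C\subseteq\{\0\}$ if and only if $\dim_\0Z^>\le0$. One may then take $H^k(C)_\0\cong M^k(\delta^>_\0)$.
\end{enumerate}
\end{thm}

\begin{proof}
Both complexes are supported on $Y$, and we restrict \eqref{eq:zigzag} to $Y$. Let $B$ be a small ball, and let $G$ be the direct image of $\widetilde{A_B}$ on $\C\times\R_{>0}$. By proper base change, the global sections of the diagram \eqref{eq:zigzag} for $A_B$ form the same diagram for $G$, with $\U$ replaced by a point.

\medskip

\noindent{\it Critical values.} Call $(x,t)$ {\it critical} if $\zeta\,d_xw_t\in\ms(A_B)$ for some $\zeta\in\C^*$. By \cite[5.4.4]{ks}, $G$ is locally constant away from the points $(w_t(x),t)$ with $(x,t)$ critical.

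Suppose that $(x_i,t_i)$ are critical, $t_i\to0$, and $0\ne w_i:=w_{t_i}(x_i)\to0$. Apply Lemma~\ref{lem:seq} with $(\sigma_i,\lambda_i)=\zeta_i(1/t_i,1)$; note that $a_i+b_i=\zeta_iw_i\ne0$. We have $f(x_i)=t_i(w_i-g(x_i))\to0$. If $g(q)\ne0$, then $a(q)=0$ by Lemma~\ref{lem:polar}(b), while $a_i+b_i=b_iw_i/g(x_i)\to0$. This contradicts $(a,b)(q)\ne0$. So $q$ is a polar point, and it is steep because $t_i\to0$.

Let $q\in E$, and write $\alpha,\beta$ for $\alpha_E,\beta_E$. From $t=bf/(ag)$ and $w=g\,(1+a/b)$, we obtain
\begin{equation}\label{eq:direction}
\frac{t_i^{\beta}}{w_i^{\alpha-\beta}}\ \longrightarrow\ \Big(-\frac\alpha\beta\Big)^{\beta}\Big(1-\frac\beta\alpha\Big)^{\beta-\alpha}\rho_E(q).
\end{equation}
As $t_i>0$, the value $\rho_E(q)$ leaves only finitely many possible limits for $\arg w_i$.

Let $p\notin Z'$. By \eqref{eq:direction} and Lemma~\ref{lem:polar}(e), there are a neighborhood $V$ of $p$ and an open sector $\Omega$ whose closure avoids all limit directions that arise over $V$. Consequently, for every small ball $B\subset V$ about any point of $Y$, there are $\epsilon,\tau>0$ such that
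$$G\text{ is locally constant on }\{w\in\Omega,\ |w|<\epsilon\}\times(0,\tau).$$
If $B$ misses $Z^>$, this holds with $\Omega=\C^*$.

\medskip

\noindent{\it Two choices of sector.} Suppose that $\C-\Theta\subseteq\Omega$, and let $j$ be the inclusion of $\{w\notin\Theta\}$. Up to shift, the left arrow of \eqref{eq:zigzag} for $G$ has the same cone as
$$(\psi Rj_*j^*G)_0\to(Rj_*j^*\psi G)_0.$$
Near the origin, $j^*G$ is constant, and both sides equal its stalk. By \eqref{eq:test}, $I_\Theta\to Q_\Theta$ is an isomorphism on $V$.

Suppose instead that $\Theta-\{0\}\subseteq\Omega$. The fiber of the right arrow for $G$ is $(\psi H)_0$, where $H=(R\Gamma_{\{w\in\Theta\}}G)_{\{w\ne0\}}$. Near the origin, $H$ is a constant complex on $\operatorname{int}\Theta\times(0,\tau)$, extended by zero. So $(\psi H)_0=0$, and $I_\Theta\to L_\Theta$ is an isomorphism on $V$.

Off $Z^>$, both arguments apply to any fixed $\Theta$. This proves (a).

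\medskip

\noindent{\it The splitting.} Choose $\Theta_1\subset\Theta_2$ with $\Theta_1-\{0\}\subseteq\Omega$ and $\C-\Theta_2\subseteq\Omega$. The composition
$$I_{\Theta_1}\to I_{\Theta_2}\to L_{\Theta_2}$$
equals $I_{\Theta_1}\cong L_{\Theta_1}\cong L_{\Theta_2}$, and $I_{\Theta_2}\cong Q$. Hence $Q\cong L\oplus C$ on $V$, where $C$ is the fiber of $I_{\Theta_2}\to L_{\Theta_2}$. It is supported in $Z^>$.

If $T$ is a component of $Z^>$, then $\delta^-_T=0$ and $\delta^>_T\ne0$. Proposition~\ref{prop:cycles} gives $m^k_T(Q)\cong m^k_T(L)\oplus M^k(\delta^>_T)$. A finitely generated $R$-module is not isomorphic to a proper direct summand of itself. So $Q$ and $L$ are not isomorphic near any point of $T$. This completes (b) and the equivalence in (c).

\medskip

\noindent{\it The punctual complement.} Suppose that $Z^>\subseteq\{\0\}$, and center $B$ at $\0$. The limit points $q$ found above now lie over $\0$, so $\xi_i=0$ for large $i$. After scaling $b$ to $1$, they lie in $\Pi_S$. Hence, for $0<t\ll\epsilon\ll1$, the critical points with $0<|w_t|<\epsilon$ are exactly those of Lemma~\ref{lem:count}.

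Thus $G_{|t}$ has finitely many singular points in the disk $\mathbb D_\epsilon$, and they all lie in $\Theta_2$. The right arrow of \eqref{eq:zigzag} becomes
$$R\Gamma(\mathbb D_\epsilon,\mathbb D_\epsilon-\Theta_2;G_{|t})\to\Phi_w(G_{|t}).$$
A system of disjoint paths to the singular points identifies this with the projection of $\bigoplus_c\Phi_{w-c}(G_{|t})$ onto the summand $c=0$. Its fiber is the sum of the vanishing cycles of $A$ at the points of Lemma~\ref{lem:count}. This sum is unchanged when $B$ shrinks. By Theorem~\ref{thm:iso}, its cohomology is $M^k(\delta^>_\0)$. Now apply \eqref{eq:test}.
\end{proof}

\section{The Comparison Theorem}\label{sec:main}

For $p\notin Z^=$, call $t\in\C^*$ {\it exceptional at $p$} if $(-t)^{-\beta_E}$ is a value of $1/\rho_E$ over $p$, for some level $E$. By Lemma~\ref{lem:polar}(e), there are finitely many such $t$.

\begin{thm}\label{thm:main}
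Let $f$, $g$, and $A$ be arbitrary, let $p\in Y$, and let $s=\dim_\0\Sigma$. Except in {\rm(3)}, $t$ is small.
\begin{enumerate}
\item[(1)] For each irreducible $T$ and all $k$,
$$m^k_T(Q)\oplus M^k(\delta^-_T)\cong m^k_T(P_t)\oplus M^k(\delta^+_T).$$
\item[(2)] The germs of $Q$ and $P_t$ at $p$ are isomorphic if and only if $p\notin\Sigma$.
\item[(3)] If $p\notin\Sigma'$, then for every $t\in\C^*$ which is not exceptional at $p$, we have $Q\cong P_t\oplus C$ as germs at $p$, with $\supp C=\Sigma$.
\item[(4)] If $m^k_S(A)=0$ for all $S$ and all $k<0$, for instance if $A$ is perverse, then $H^k(Q)_\0\cong H^k(P_t)_\0$ for $k<-s-1$.
\item[(5)] If $s\le0$, there is an exact sequence
$$\cdots\to M^k(\delta^+_\0)\to H^k(Q)_\0\to H^k(P_t)_\0\to M^{k+1}(\delta^+_\0)\to\cdots.$$
\item[(6)] Suppose either that $s\le0$ and $\0\notin Z^=$, or that $\dim_\0\,\supp Q\cap|\Gamma|\le0$. Then $Q\cong P_t\oplus C$ as germs at $\0$, where $C$ is supported at $\0$ and $H^k(C)_\0\cong M^k(\delta^+_\0)$.
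\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Proposition~\ref{prop:cycles}(a) and (d).

\medskip

\noindent{\it Part} (3). Let $t_0$ be zero or non-exceptional. By Lemma~\ref{lem:polar}(e), there is a neighborhood $V$ of $p$ over which the values of $-f/g$ at level polar points stay away from $t_0$. By Proposition~\ref{prop:cycles}(b), $\ms(\cP)\subseteq\{\theta=0\}$ near $(p,t_0)$, off $t=0$. So $\cP$ is locally constant in $t$ there \cite[5.4.5]{ks}. The non-exceptional values form a connected set. Hence, for all of them, $\cP_{|t}[-1]\cong L$ as germs at $p$.

In view of Theorem~\ref{thm:limit}(b), it remains to show that the base change morphism $\cP_{|t_0}[-1]\to P_{t_0}$ is an isomorphism near $p$, for non-exceptional $t_0\ne0$.

In a small ball $B\subset V$, there is no sequence as in Lemma~\ref{lem:seq} with $(f,g)(x_i)\to0$ and $\lambda_i/\sigma_i\to t_0$. Indeed, its limit would be a level polar point with $-f/g=t_0$. This has two consequences. First, $P_{t_0}$, like $\cP_{|t_0}$, is supported in $Y$ near $p$. Second, the microsupport of $K=R(f,g)_*A_B$ is contained in $T^*_0\C^2$ near the covector $\omega=(0;\,du+t_0\,dv)$.

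By \cite[6.6.1]{ks}, $K$ is isomorphic in $D^b(\C^2;\omega)$ to a complex supported at $0$. Testing on balls leads to the morphism
$$R\Gamma_{\{\re(u+tv)\ge0\}}(K\boxtimes R_\C)_{(0,t_0)}\longrightarrow R\Gamma_{\{\re(u+t_0v)\ge0\}}(K)_0.$$
Both functors of $K$ vanish when $\omega\notin\ms(K)$, so they factor through $D^b(\C^2;\omega)$. The morphism is an isomorphism for complexes supported at $0$, and therefore for $K$.

\medskip

\noindent{\it Part} (2). Sufficiency follows from (3). If $T$ is a component of $\Sigma$, then $\delta^-_T=0$ and $\delta^+_T\ne0$. By (1), $m^k_T(Q)\not\cong m^k_T(P_t)$ for some $k$, which gives necessity. This argument also shows that $\Sigma\subseteq\supp Q$.

\medskip

\noindent{\it Part} (4). By Theorem~\ref{thm:gecc}, the Morse modules of $Q$, $L$, and $P_t$ vanish in negative degrees. So these complexes satisfy the cosupport condition \cite[10.3.12]{ks}. Their local cohomology along $Z^>$ therefore vanishes near $\0$ in degrees below $-s$. Theorem~\ref{thm:limit}(a) now gives $H^k(Q)_\0\cong H^k(L)_\0$ for $k<-s-1$.

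Choose a small ball $B$ about $\0$, then a small $t$, and then a much smaller ball $B'$. We have $L_\0\cong R\Gamma(B;P_t)$ and $(P_t)_\0\cong R\Gamma(B';P_t)$. Over $B$, the components of $\ms(P_t)$ outside $\mathcal N$ are conormal to slices of the $\cT_E$, and these slices have dimension at most $s$. Those conormals tend into $\mathcal N$ as $t\to0$, so $\partial r$ misses $\ms(P_t)$ on both spheres.

Perturb $r$ between the spheres so that its differential still misses $\mathcal N$ and meets $\ms(P_t)$ transversely at general points. By stratified Morse theory \cite{gm}, a critical point of index $i$ on $T$ contributes $m^j_T(P_t)$ in degree $j-\dim T+i\ge-s$. Thus $\hyp^k(B,B';P_t)=0$ for $k<-s$, and (4) follows.

\medskip

\noindent{\it Part} (5). The $\cT_E$ through the origin are now curves. Their slices consist of finitely many points $x_i(t)\ne\0$, which tend to $\0$. By Proposition~\ref{prop:cycles}(b) and the computation of $\Psi_t(\beta_ED_E)$,
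$$\bigoplus_im^k_{x_i(t)}(P_t)\cong M^k(\delta^=_\0).$$

Fix a Whitney stratification whose conormal spaces contain $\mathcal N$. Away from the $x_i(t)$, the complex $P_t$ is constructible with respect to it. Choose a linear form $\ell$ which has no stratified critical point near $\0$ other than $\0$, and which satisfies $\ell(x_i(t))\ne0$.

For $|t|\ll\epsilon\ll\operatorname{radius}(B)$, the complex $R\ell_*(P_t)_B$ on $\mathbb D_\epsilon$ is locally constant off $0$ and the $\ell(x_i(t))$. Its global sections are $L_\0$. Its stalk at $0$ is $R\Gamma(B\cap V(\ell);P_t)\cong(P_t)_\0$. Joining $0$ to the other singular points by disjoint paths, we find that the fiber of $L_\0\to(P_t)_\0$ is
$$\bigoplus_i\big(\Phi_{\ell-\ell(x_i(t))}P_t\big)_{x_i(t)}.$$
By Theorem~\ref{thm:iso}, its cohomology is $M^k(\delta^=_\0)$. Compose with the projection $Q_\0\to L_\0$ of Theorem~\ref{thm:limit}(c). The fiber of the composition has cohomology $M^k(\delta^>_\0)\oplus M^k(\delta^=_\0)$, which proves (5).

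\medskip

\noindent{\it Part} (6). The first case follows from the proof of (3) and Theorem~\ref{thm:limit}(c).

In the second case, $s\le0$, because $\Sigma\subseteq\supp Q\cap|\Gamma|$. By Proposition~\ref{prop:cycles}(a), every $T$ which occurs in some $F_S$ lies in $\supp Q\cup\Sigma=\supp Q$. The points $x_i(t)$ lie in $|\Gamma|-\{\0\}$, and so avoid all such $T$. Near the origin and over $t\ne0$, we therefore have $\cP=\cP'\oplus\cP''$, with disjoint supports. Here $\cP'$ is locally constant in $t$, and $\cP''$ is supported on the curves $\cT_E$.

The germ of $\Psi_t\cP'$ at $\0$ is that of $P_t$. The complex $\Psi_t\cP''$ is supported at $\0$, with cohomology $M^k(\delta^=_\0)$. Theorem~\ref{thm:limit}(c) completes the proof.
\end{proof}

By Lemma~\ref{lem:count}, parts (3) and (6) contain Theorem~\ref{thm:massey}, and they specify a finite set of values of $t$ outside of which it holds. We also obtain a L\^e--Iomdin isomorphism.

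\begin{cor}\label{cor:iomdin}
Let $f$, $g$, and $A$ be arbitrary. Let $\gamma$ be the maximum of $\alpha_E/\beta_E$ over the polar divisors with $\0\in\pi(E)$, or $0$ if there are none. For every integer $N>\gamma$ and every $t\ne0$,
$$\Phi_{f+tg^N}A\ \cong\ \Phi_{g^N}\Phi_fA\qquad\text{near }\0.$$
For $1\le N<\gamma$ and small $t$, these germs are not isomorphic.
\end{cor}

\begin{proof}
Rescaling $b$ identifies the spaces $W_S$ for $(f,g)$ and $(f,g^N)$. It replaces $(\alpha_E,\beta_E)$ by $(\alpha_E,N\beta_E)$. If $N>\gamma$, no steep or level divisor meets the fiber over $\0$, and we apply (3). If $N<\gamma$, a steep one does, and we apply (2).
\end{proof}

\begin{rem}
The cycles $\Delta^-_S$ and the set $\Sigma'$ cannot be omitted. Take $A=R_{\C^2}[2]$, $f=x^2$, and $g=xy$. Then $Q=R_{V(x)}[1]$, while $P_t=R_{\{\0\}}$. So $H^0(P_t)_\0=R$ is not a summand of $H^0(Q)_\0=0$.

Here $W_S$ is given by $x\xi_1=2a+b$ and $y\xi_2=b$. The only polar divisor is $E=V(x)$, with $(\alpha_E,\beta_E)=(2,1)$ and $\kappa_E=\xi_2/y$. Thus $\Delta^+_S=[\Lambda_{V(x)}]$, $\Delta^-_S=[\Lambda_\0]$, and $\Sigma'=\{\0\}$, in agreement with (1).
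\end{rem}

\begin{rem}\label{rem:nogo}
Take $R=\Q$, $f=xy$, and $g=x$. Let $A_1=\Q_{\C^2}[2]\oplus\Q_{V(x)}[1]$. Let $A_2$ be the extension by zero of the rank one local system on $\{x\ne0\}$ with monodromy $-1$, shifted by $2$.

These perverse sheaves have the same Morse modules. For both, $\Sigma=Z^==\{\0\}$, and the germ of $P_t$ at $\0$ is $\Q_{V(x)}[1]$. For $A_1$, we have $Q_\0\cong\Q\oplus\Q[1]$. For $A_2$, we have $Q_\0=0$, because the local system has no cohomology on the Milnor fiber of $xy$.

Hence $H^*(Q)_\0$ is not determined by $f$, $g$, the Morse modules of $A$, and the germ of $P_t$. Nor can these data decide in general whether the sequence in (5) splits. Finally, $A_2\boxtimes\Q_{\C^s}[s]$ shows that (4) fails in degree $-s-1$, for every $s\geq0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{bmm} J. Brian\c con, Ph. Maisonobe, and M. Merle, \'Eventails associ\'es \`a des fonctions analytiques, {\it Tr. Mat. Inst. Steklova} 238 (2002), 70--80.

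\bibitem{fulton} W. Fulton, {\it Intersection Theory}, Springer, 1984.

\bibitem{ginsburg} V. Ginsburg, Characteristic varieties and vanishing cycles, {\it Invent. Math.} 84 (1986), 327--402.

\bibitem{gm} M. Goresky and R. MacPherson, {\it Stratified Morse Theory}, Springer, 1988.

\bibitem{glm} G. Guibert, F. Loeser, and M. Merle, Iterated vanishing cycles, convolution, and a motivic analogue of a conjecture of Steenbrink, {\it Duke Math. J.} 132 (2006).

\bibitem{ks} M. Kashiwara and P. Schapira, {\it Sheaves on Manifolds}, Springer, 1990.

\bibitem{koch} M. Kochersperger, Comparison theorem for nearby cycles of a morphism without slopes, arXiv:1612.07473.

\bibitem{kresch} A. Kresch, Canonical rational equivalence of intersections of divisors, {\it Invent. Math.} 136 (1999).

\bibitem{sanspente} Ph. Maisonobe, Cycles \'evanescents alg\'ebriques et topologiques par un morphisme sans pente, {\it J. Singul.} 7 (2013).

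\bibitem{maisonobe} Ph. Maisonobe, Filtration relative, l'id\'eal de Bernstein et ses pentes, arXiv:1610.03354.

\bibitem{micromorse} D. B. Massey, A little microlocal Morse theory, {\it Math. Ann.} 321 (2001).

\bibitem{singenrich} D. B. Massey, Singularities and enriched cycles, {\it Pacific J. Math.} 215 (2004); arXiv:math/0208090.

\bibitem{enrichpolar} D. B. Massey, Enriched relative polar curves and discriminants, arXiv:math/0607210.

\bibitem{vanvan} D. B. Massey, Vanishing vanishing cycles, arXiv:math/0610296.

\bibitem{mrw} L. Maxim, J. I. Rodriguez, and B. Wang, A Morse theoretic approach to non-isolated singularities and applications to optimization, arXiv:2002.00406.

\bibitem{nadler} D. Nadler, A microlocal criterion for commuting nearby cycles, arXiv:2003.11477.

\bibitem{sabbah} C. Sabbah, Proximit\'e \'evanescente I, II, {\it Compositio Math.} 62 and 64 (1987).

\bibitem{saito} M. Saito, On Steenbrink's conjecture, {\it Math. Ann.} 289 (1991).

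\bibitem{verdier} J.-L. Verdier, Sp\'ecialisation de faisceaux et monodromie mod\'er\'ee, {\it Ast\'erisque} 101--102 (1983).

\end{thebibliography}
\end{document}
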